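\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\Vs}{V_{\mathrm{st}}}
\newcommand{\Vp}{V_{\mathrm{per}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\begin{document}

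\begin{center}
\LARGE Failure of the turnpike property\\ for semilinear heat equations with large targets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the long-time behavior of tracking problems for a dissipative semilinear heat equation with a localized control. For small targets, optimal trajectories are known to stay close to an optimal steady state. Whether this turnpike property persists for large targets is a question going back to Porretta and Zuazua. We show that it does not. For the cubic equation with full observation, in every dimension, on every smooth bounded domain and for every control region that is not dense, there is a nonempty open set of targets for which a time-periodic control beats all steady controls. For a positive fraction of the time, the optimal trajectories then stay away from the convex hull of all steady states. This happens even when the steady problem has a unique solution. The result extends to general nonlinearities, partial observation and box constraints. We also show that the averaged optimal value always converges to the optimal periodic value, and that the time averages of the observed optimal states converge for generic targets.
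\end{abstract}

\section{Introduction}

Optimal control problems on long time intervals are expensive to solve, and they are often replaced by their stationary counterparts. The usual justification is the turnpike principle: apart from an initial and a final layer, an optimal trajectory should stay near an optimal steady state. For linear equations with quadratic cost this is a theorem under natural controllability and observability assumptions, see \cite{PZ13}. For nonlinear equations much less is known, and the standard test case is the heat equation with a cubic absorption term, see \cite{GZ,PZ16}.

The setting of this paper is the following. Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain. Let $\omega$ and $\omega_0$ be open subsets of $\Omega$, on which the system is controlled and observed, respectively. The state equation is
\begin{equation*}
\text{(HE)}\quad\left\{
\begin{aligned}
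\partial_t y-\Delta y+f(y)&=u\,\mathbf 1_\omega &&\text{in }\Omega\times(0,T),\\
y&=0&&\text{on }\partial\Omega\times(0,T),\\
y(0)&=y_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation*}
where $f$ is nondecreasing. The model case is $f(y)=y^3$. Given a time-independent target $y_d$ and weights $\alpha,\kappa>0$, the running cost is
\[
\ell(y,u):=\frac\alpha2\norm{y-y_d}_{L^2(\omega_0)}^2+\frac\kappa2\norm{u}_{L^2(\omega)}^2 .
\]
We compare the problem
\begin{equation}\label{OCP}
\text{Minimize}\quad J_T(u):=\int_0^T\ell\big(y(t),u(t)\big)\dt\quad\text{subject to (HE) and } a\le u\le b
\end{equation}
with the steady problem
\begin{equation}\label{OCPS}
\text{Minimize}\quad \ell(y,u)\quad\text{subject to}\quad -\Delta y+f(y)=u\,\mathbf 1_\omega,\quad y|_{\partial\Omega}=0,\quad a\le u\le b .
\end{equation}
The bounds $a$ and $b$ may be infinite. We denote the optimal values by $V_T$ and $\Vs$. The turnpike property is commonly stated in one of three forms:
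\begin{itemize}
\item[(i)] at time $t$, optimal pairs of \eqref{OCP} are within $C(e^{-ct}+e^{-c(T-t)})$ of an optimal pair of \eqref{OCPS};
\item[(ii)] for each $\varepsilon>0$, optimal states of \eqref{OCP} are $\varepsilon$-close to the set of optimal states of \eqref{OCPS}, except on a set of times of measure $o(T)$;
\item[(iii)] $V_T/T\to\Vs$ as $T\to\infty$.
\end{itemize}
Property (i) is known for small targets, and (iii) is known for all targets if an unconstrained control acts on the whole of $\Omega$, see \cite{Pi21,PZ16}. The case of large targets and a localized control was left open in these papers, and it is among the open problems discussed in the survey \cite{GZ}.

We answer this question in the negative. Suppose that $\omega_0\setminus\overline\omega\ne\emptyset$. We prove that any given target can be modified inside an arbitrarily small ball so that (i), (ii) and (iii) all fail, for every initial datum (Theorem~\ref{THM:MAIN}). For the unconstrained cubic problem with full observation and a Lipschitz control region, (iii) therefore holds for all targets if and only if $\omega=\Omega$ (Corollary~\ref{COR:IFF}).

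The proof builds on the scheme that Ebenbeck and Knopf \cite{EK} use to derive optimality conditions for a tumor growth model. They regard the difference of two states as an exact solution of the linearized system, with the Taylor remainders as source terms, and they test the linearized system with an adjoint state. In their work the target determines the adjoint state, and the remainders are shown to be negligible. We run the scheme in the opposite direction. We prescribe an adjoint state $p$ supported away from $\omega$ and read off the modification of the target from the adjoint equation. The control then drops out of the duality identity, and only the remainder is left. On a small ball, this remainder is essentially the square of a harmonic function for every steady state. For a time-harmonic perturbation, its mean is essentially $|Z|^2$ with $\Delta Z=i\theta Z$. We construct a function $p$ that gives these two kinds of squares opposite signs.

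Section 3 collects the required properties of the control-to-state operator and of its linearization. In Section~4 we identify the limit of $V_T/T$, construct the adjoint state and prove the main theorem. We end with a convergence result for generic targets.

We close the introduction with a discussion of related work. Porretta and Zuazua \cite{PZ16} constructed solutions of the optimality system satisfying (i) for small targets and small initial data. Pighin \cite{Pi21} proved (i) for the optimal pairs, with small targets and arbitrary bounded initial data, and he proved (iii) for $\omega=\Omega$. Local results near a steady extremal are given in \cite{GSS,TZZ}. Turnpike properties are derived from a dissipativity hypothesis in \cite{TZ}, and targets that are themselves steady states are treated in \cite{EGPZ}. The closest negative result known to us is due to Pighin \cite{Pi23}, who showed that the steady problem can have several minimizers for large targets. This leaves open whether one of them acts as a turnpike. The failure found here also occurs when the minimizer is unique (Corollary~\ref{COR:UNI}).

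That periodic operation can beat steady operation is classical for ordinary differential equations, see \cite{Col}. Our use of a time-harmonic perturbation follows the frequency test of Bittanti, Fronza and Guardabassi \cite{BFG}. A gap between the long-time value and the stationary value was exhibited for certain potential mean field games in \cite{Mas}. The difficulty in the present problem is that the equation and the form of the cost are fixed, and that the periodic orbit has to beat \emph{all} steady states, including distant ones. For this we use the Keller--Osserman bound \cite{Kel,Oss}, the refined Kato inequality of Stein and Weiss \cite{SW}, and the duality proof of Runge approximation due to Lax and Malgrange \cite{Lax,Mal}. Genericity is obtained from convexity, in the spirit of Ma\~n\'e \cite{Man}.

\section{Preliminaries}

We write $L^2$, $H^2$, $H_0^1$ for the usual spaces on $\Omega$. The symbols $\norm{\cdot}$, $(\cdot,\cdot)$ and $\dist$ refer to $L^2$. Functions on $\omega$ or $\omega_0$ are extended by zero. Functions are real-valued unless stated otherwise. The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r:=B_r(0)$. The mean of a periodic function of time over one period is denoted by $\mean{\cdot}$. We write $\lambda_1>0$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and $\psi\in H_0^1$ for the solution of $-\Delta\psi=1$, which is nonnegative and bounded. Finally, $F(s):=\int_0^sf$.

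\medskip
\noindent\textbf{Assumptions.} The following conditions are always in force.
\begin{itemize}
\item[(A1)] The set $\Omega\subset\R^d$, $d\ge1$, is open, bounded and connected with $C^2$-boundary. The subsets $\omega,\omega_0\subset\Omega$ are open and nonempty.
\item[(A2)] The function $f\in C^2(\R)$ satisfies $f(0)=0$ and $f'\ge0$.
\item[(A3)] The data satisfy $y_0\in L^2$, $y_d\in L^2(\omega_0)$ and $\alpha,\kappa>0$. The bounds are constants with $-\infty\le a<b\le\infty$.
\end{itemize}
The negative results require three further conditions.
\begin{itemize}
\item[(B1)] The set $\omega_0\setminus\overline\omega$ is nonempty. We fix an arbitrary open ball $B$ with $\overline B\subset\omega_0\setminus\overline\omega$ and denote its center by $x_0$.
\item[(B2)] The function $f$ is not affine on any interval of positive length.
\item[(B3)] Both $a$ and $b$ are finite, or $f$ satisfies the Keller--Osserman condition
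\begin{equation}\label{KO}
\int_{|s|\ge1}F(s)^{-1/2}\,\mathrm ds<\infty .
\end{equation}
\end{itemize}

\begin{remark}
By \textnormal{(A2)} and \textnormal{(B2)}, $f$ is strictly increasing. The functions $s^3$, $\sinh s$ and $|s|^{q-1}s$ with $q>2$ satisfy \textnormal{(A2)}, \textnormal{(B2)} and \eqref{KO}. For them no control constraint is needed.
\end{remark}

We quote the following results. For the first lemma, see \cite{Br71} and \cite[Ch.~III]{Br73}.

\begin{lemma}\label{LEM:MON}
The operator $Ay:=-\Delta y+f(y)$ with domain $D(A):=\{y\in H^2\cap H_0^1: f(y)\in L^2\}$ is the subdifferential in $L^2$ of $E(y):=\int_\Omega\frac12|\nabla y|^2+F(y)\dx$. It maps $D(A)$ bijectively onto $L^2$. For $y_0\in L^2$ and $g\in L^2(0,T;L^2)$, the problem $\partial_ty+Ay=g$, $y(0)=y_0$, has a unique solution $y\in C([0,T];L^2)$ such that $y\in H^1(\delta,T;L^2)$ for all $\delta\in(0,T)$. On $[\delta,T]$, the function $E(y)$ is absolutely continuous with derivative $(Ay,\partial_ty)$.
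\end{lemma}

\begin{lemma}\label{LEM:CIT}\leavevmode
\begin{itemize}
\item[\textnormal{(a)}] \textnormal{(Keller \cite{Kel}, Osserman \cite{Oss})} Let $f$ be strictly increasing and satisfy \eqref{KO}. For each $R>0$ there is $C_R$ such that every $C^2$-solution of $\Delta y=f(y)$ in a ball $B_R(x)$ satisfies $|y(x)|\le C_R$.
\item[\textnormal{(b)}] \textnormal{(Unique continuation, \cite[Sec.~17.2]{Hor})} Let $D\subset\R^d$ be open and connected, and let $q\in H^2_{\mathrm{loc}}(D;\CC)$ satisfy $|\Delta q|\le C|q|$. If $q$ vanishes on a nonempty open subset of $D$, then $q=0$ in $D$.
\item[\textnormal{(c)}] \textnormal{(Mazur, \cite[Ch.~1]{Phe})} A continuous concave function on a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$-set.
\end{itemize}
\end{lemma}

\section{The control-to-state operator}

We need the control-to-state operator for initial value problems, for periodic problems and for steady problems. After the basic estimates, we describe the steady states near $x_0$ and linearize around one of them.

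\subsection{Admissible controls and their states}

\begin{definition}
The sets of \textbf{admissible controls} are
\[
\UU:=\{u\in L^2(\omega): a\le u\le b\text{ a.e.}\},\qquad
\UU_T:=\{u\in L^2(0,T;L^2(\omega)): u(t)\in\UU\text{ for a.e. }t\}.
\]
The \textbf{state} of $u\in\UU_T$ is the solution of \textnormal{(HE)} given by Lemma~\ref{LEM:MON}. The \textbf{steady state} of $u\in\UU$ is $y_u:=A^{-1}u$, and we set
\[
\cS:=\{y_u:u\in\UU\}.
\]
A \textbf{periodic pair} of period $\tau>0$ is a pair $(y,u)$ of $\tau$-periodic functions with $u|_{(0,\tau)}\in\UU_\tau$, $y\in H^1_{\mathrm{loc}}(\R;L^2)$ and $\partial_ty+Ay=u$.
\end{definition}

In particular, $(y_u,u)$ is a periodic pair of any period for each $u\in\UU$.

\subsection{Continuity properties}

\begin{lemma}\label{LEM:LIP}\leavevmode
\begin{itemize}
\item[\textnormal{(a)}] If $y$ and $\tilde y$ solve \textnormal{(HE)} with the same control $u$ and possibly different initial data, then
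\begin{gather}
\norm{y(t)-\tilde y(t)}\le e^{-\lambda_1t}\norm{y(0)-\tilde y(0)},\label{CONTR}\\
\lambda_1\int_0^T\norm{y}^2\dt\le\int_0^T\norm{\nabla y}^2\dt\le\norm{y(0)}^2+\frac1{\lambda_1}\int_0^T\norm u^2\dt.\label{ENERGY}
\end{gather}
\item[\textnormal{(b)}] Every $\tau$-periodic admissible control belongs to exactly one periodic pair of period $\tau$. If two such pairs satisfy $u-\tilde u\le m$ for a constant $m\ge0$, then $y-\tilde y\le m\psi$.
\item[\textnormal{(c)}] If $u_k\in\UU$ and $u_k\rightharpoonup u$ in $L^2(\omega)$, then $y_{u_k}\to y_u$ in $H_0^1$. The problem \eqref{OCPS} has a minimizer.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f$ is nondecreasing, we have
\begin{equation}\label{MONO}
(Ay-A\tilde y,y-\tilde y)\ge\norm{\nabla(y-\tilde y)}^2\ge\lambda_1\norm{y-\tilde y}^2 .
\end{equation}
Testing the difference of the equations with $y-\tilde y$ gives \eqref{CONTR}. Testing (HE) with $y$ gives \eqref{ENERGY}.

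By \eqref{CONTR}, the map $y(0)\mapsto y(\tau)$ is a strict contraction of $L^2$. Its fixed point yields the periodic solution, which lies in $H^1(\tau,2\tau;L^2)$ by Lemma~\ref{LEM:MON}. Next, let $g:=(y-\tilde y-m\psi)_+$. On $\{g>0\}$ we have $f(y)\ge f(\tilde y)$, and therefore $(\partial_t-\Delta)(y-\tilde y-m\psi)\le0$. Multiplying by $g$ and averaging over a period gives $\mean{\norm{\nabla g}^2}\le0$. This proves (b).

In (c), the limit $u$ lies in the closed convex set $\UU$. By \eqref{MONO},
\[
\norm{\nabla(y_{u_k}-y_u)}^2\le(u_k-u,\,y_{u_k}-y_u).
\]
Hence $(y_{u_k})$ is bounded in $H_0^1$ and relatively compact in $L^2$, so the right-hand side tends to zero. Since $\kappa>0$, a minimizer exists by the direct method.
\end{proof}

\subsection{Uniform bounds for steady states}

\begin{lemma}\label{LEM:BND}
Assume \textnormal{(B1)--(B3)}.
\begin{itemize}
\item[\textnormal{(a)}] There is $C_1>0$ such that $|y|+|\nabla y|\le C_1$ in $B$ for all $y\in\cS$.
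\item[\textnormal{(b)}] The numbers $s_-:=\inf_{y\in\cS}y(x_0)$ and $s_+:=\sup_{y\in\cS}y(x_0)$ satisfy $s_-<s_+$. For every $s\in(s_-,s_+)$ there is a constant control $c\in(a,b)$ with $y_c(x_0)=s$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $y\in\cS$ solves $\Delta y=f(y)$ in $\Omega\setminus\overline\omega$. By Kato's inequality, $|y|$ is subharmonic in this set. Thus $y$ is locally bounded there, and of class $C^2$ by elliptic regularity. On a fixed neighborhood of $\overline B$, the bound is uniform in $y\in\cS$. This follows from Lemma~\ref{LEM:LIP}(b) if $a$ and $b$ are finite, and from Lemma~\ref{LEM:CIT}(a) if \eqref{KO} holds. The interior gradient estimate for the Poisson equation now gives (a).

By (a) and Lemma~\ref{LEM:LIP}(c), the map $u\mapsto y_u(x_0)$ is continuous on $\UU$. By Lemma~\ref{LEM:LIP}(b) with $m=0$, it is nondecreasing. Every $u\in\UU$ is an $L^2$-limit of truncations with values in compact subintervals of $(a,b)$. Therefore the continuous function $c\mapsto y_c(x_0)$ on $(a,b)$ has infimum $s_-$ and supremum $s_+$, and it takes all values in between.

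Finally, let $a<c_1<c_2<b$. The states $y_{c_1}$ and $y_{c_2}$ are bounded by the maximum principle. Their difference $\eta:=y_{c_2}-y_{c_1}\ge0$ solves $-\Delta\eta+V\eta=(c_2-c_1)\mathbf 1_\omega$ with a bounded potential $V\ge0$. The strong maximum principle gives $\eta(x_0)>0$. Hence $s_-<s_+$.
\end{proof}

\subsection{The linearized system}

For the rest of this section, let $c\in(a,b)$ be a constant and let $\bar y:=y_c$. This function is bounded. We consider periodic solutions of
\begin{equation*}
\text{(LIN)}\qquad \partial_t\eta-\Delta\eta+f'(\bar y)\eta=G\quad\text{in }\Omega\times\R,\qquad \eta=0\quad\text{on }\partial\Omega\times\R .
\end{equation*}
Testing with $\eta$ shows that
\begin{equation}\label{LINEST}
\mean{\norm\eta^2}\le\lambda_1^{-2}\mean{\norm G^2}.
\end{equation}
We write Taylor's formula in the form
\[
f(s)-f(\bar s)-f'(\bar s)(s-\bar s)=W(s,\bar s)(s-\bar s)^2,\qquad
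W(s,\bar s):=\int_0^1(1-t)f''\big(\bar s+t(s-\bar s)\big)\dt .
\]
The function $W$ is continuous on $\R^2$, and $W(s,s)=\frac12f''(s)$. If $(y,u)$ is any periodic pair, then
\begin{equation}\label{TAYLOR}
\eta=y-\bar y\quad\text{solves (LIN) with}\quad G=(u-c)\mathbf 1_\omega-W(y,\bar y)\,\eta^2 .
\end{equation}

Time-harmonic solutions of (LIN) are described by the operators
\[
L_\Theta:=i\Theta-\Delta+f'(\bar y),\qquad\Theta>0.
\]
By the Lax--Milgram theorem and elliptic regularity, $L_\Theta$ is an isomorphism between the complex spaces $H^2\cap H_0^1$ and $L^2$. For $v\in L^\infty(\omega;\CC)$ we set $Z_v:=L_\Theta^{-1}v$. Then $\re(Z_ve^{i\Theta t})$ solves (LIN) with $G=\re(ve^{i\Theta t})$. The next lemma shows that there are enough of these solutions near $x_0$.

\begin{lemma}\label{LEM:RUNGE}
Assume \textnormal{(B1)}. Let $\Theta>0$, and let $r>0$ satisfy $B_{4r}(x_0)\subset B$.
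\begin{itemize}
\item[\textnormal{(a)}] If $d\ge2$, every solution $Y\in H^1(B_{4r}(x_0);\CC)$ of $L_\Theta Y=0$ is a limit in $L^2(B_{3r}(x_0))$ of functions $Z_v$ with $v\in L^\infty(\omega;\CC)$.
\item[\textnormal{(b)}] If $d=1$, there is $v\in L^\infty(\omega;\CC)$ with $(Z_v(x_0),Z_v'(x_0))\ne(0,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Set $D:=B_{3r}(x_0)$, and let $g\in L^2(D;\CC)$ satisfy $\int_DgZ_v\dx=0$ for all $v$. By the Hahn--Banach theorem, it suffices to show that $\int_DgY\dx=0$. Let $q:=L_\Theta^{-1}(g\mathbf 1_D)$. The operator $L_\Theta$ is symmetric with respect to the bilinear pairing, so
\[
\int_\omega qv\dx=\int_DgZ_v\dx=0\quad\text{for all }v .
\]
Thus $q=0$ in $\omega$. Since $d\ge2$, the set $\Omega\setminus\overline D$ is connected, and Lemma~\ref{LEM:CIT}(b) gives $q=0$ in this set. Hence $q$ has compact support in $B_{4r}(x_0)$, and $\int_DgY\dx=\int(L_\Theta q)Y\dx=0$.

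(b) Choose a compact interval $J\subset\omega$ of positive length. The interval $B$ lies on one side of $J$. Let $Y\not\equiv0$ solve the ordinary differential equation $L_\Theta Y=0$ on $\overline\Omega$ and vanish at the endpoint of $\Omega$ on that side. Let $\vartheta$ be a smooth function that equals $1$ on that side of $J$ and $0$ on the other. Then $v:=L_\Theta(\vartheta Y)$ is bounded and supported in $J$, and $Z_v=\vartheta Y$ equals $Y$ on $B$. The Cauchy data of $Y$ do not vanish at any point.
\end{proof}

\subsection{Differentiability in periodic directions}

\begin{lemma}\label{LEM:DIFF}
Let $\Theta>0$ and $v\in L^\infty(\omega;\CC)$. For small $\varepsilon>0$, the control $u_\varepsilon:=c+\varepsilon\re(ve^{i\Theta t})$ is admissible, and its periodic state $y_\varepsilon$ satisfies
\[
\norm{y_\varepsilon-\bar y}_{L^\infty(\Omega\times\R)}\le C\varepsilon,\qquad
\mean{\norm{y_\varepsilon-\bar y-\varepsilon\re(Z_ve^{i\Theta t})}^2}^{1/2}\le C\varepsilon^2,
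\]
where $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Admissibility follows from $a<c<b$, and the first estimate follows from Lemma~\ref{LEM:LIP}(b). By \eqref{TAYLOR}, the function $y_\varepsilon-\bar y-\varepsilon\re(Z_ve^{i\Theta t})$ is a periodic solution of (LIN) with $G=-W(y_\varepsilon,\bar y)(y_\varepsilon-\bar y)^2$. The first estimate gives $|G|\le C\varepsilon^2$, and we conclude by \eqref{LINEST}.
\end{proof}

\section{The optimal control problem}

Besides $V_T=\inf_{\UU_T}J_T$ and $\Vs=\min_{u\in\UU}\ell(y_u,u)$, we use the optimal periodic value
\[
\Vp:=\inf\big\{\mean{\ell(y,u)}:(y,u)\text{ is a periodic pair of some period}\big\}.
\]
It does not depend on $y_0$, and $0\le\Vp\le\Vs$. Our results apply to optimal controls and, more generally, to the following families.

\begin{definition}
A family of controls $u_T\in\UU_T$, $T\ge1$, is called \textbf{asymptotically optimal} if $J_T(u_T)-V_T=o(T)$ as $T\to\infty$. We denote the corresponding states by $y_T$ and their time averages by
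\[
m_T:=\frac1T\int_0^Ty_T(t)\dt .
\]
\end{definition}

Using a constant control and \eqref{ENERGY}, we see that $V_T\le CT$ for $T\ge1$. Since $\kappa>0$, a second application of \eqref{ENERGY} shows that every asymptotically optimal family satisfies
\begin{equation}\label{APRIORI}
\int_0^T\norm{u_T}^2+\norm{y_T}^2+\norm{\nabla y_T}^2\dt\le CT\qquad\text{for all large }T.
\end{equation}

\subsection{The long-time limit of the optimal value}

\begin{theorem}\label{THM:PER}
For all $y_0\in L^2$ and $y_d\in L^2(\omega_0)$, we have $\lim_{T\to\infty}V_T/T=\Vp$.
\end{theorem}

\begin{proof}
Let $(\tilde y,u)$ be a periodic pair. By \eqref{CONTR}, the state of $u$ with initial datum $y_0$ approaches $\tilde y$ exponentially fast. Hence $J_T(u)/T\to\mean{\ell(\tilde y,u)}$, which proves $\limsup V_T/T\le\Vp$.

Conversely, let $T$ be large, choose $u\in\UU_T$ with $J_T(u)\le V_T+1$, and let $y$ be its state. By \eqref{APRIORI}, there is $\tau\in[T-\sqrt T,T]$ with $\norm{y(\tau)}^2\le C\sqrt T$. Extend $u|_{(0,\tau)}$ periodically, and let $\tilde y$ be the corresponding periodic state. From \eqref{CONTR} we obtain
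\[
\norm{\tilde y(0)-y(\tau)}=\norm{\tilde y(\tau)-y(\tau)}\le\tfrac12\norm{\tilde y(0)-y_0}.
\]
Hence $\norm{\tilde y(0)-y_0}\le2\norm{y(\tau)-y_0}\le CT^{1/4}$. Using \eqref{CONTR} again, we get $\norm{\tilde y-y}_{L^2(0,\tau;L^2)}\le CT^{1/4}$. Together with \eqref{APRIORI} and $\ell\ge0$, this yields
\[
\tau\Vp\le\int_0^\tau\ell(\tilde y,u)\dt\le\int_0^\tau\ell(y,u)\dt+CT^{3/4}\le V_T+1+CT^{3/4}.
\]
Since $\tau/T\to1$, it follows that $\Vp\le\liminf V_T/T$.
\end{proof}

\subsection{Harmonic and time-harmonic functions}

The next lemma provides the profile of the adjoint state. It involves only the Laplace operator.

\begin{lemma}\label{LEM:CHI}
There are constants $\theta,\delta_0,c_0>0$, a function $\chi\in C_c^\infty(B_3)$, and a nonempty set $\cZ$ of complex solutions of $\Delta Z=i\theta Z$ in $\R^d$, bounded in $L^2(B_3)$, with the following properties.
\begin{itemize}
\item[\textnormal{(a)}] Let $V,w\in L^\infty(B_3)$ satisfy $|V|\le\delta_0$ and $|w-1|\le\delta_0$. Then every solution $\eta\in H^1(B_3)$ of $\Delta\eta=V\eta$ satisfies
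\[
\int_{B_3}\chi\,w\,\eta^2\dx\ge0 .
\]
\item[\textnormal{(b)}] Every $Z\in\cZ$ satisfies $\int_{B_3}\chi|Z|^2\dx\le-c_0$.
\item[\textnormal{(c)}] If $d=1$, then $\cZ$ consists of all solutions with $|Z(0)|^2+|Z'(0)|^2=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct a constant coefficient operator $\cP$, a number $\theta$, a set $\cZ$ and a function $0\le\rho\in C_c^\infty(B_1)$ such that
\begin{equation}\label{PSIGN}
\cP(h^2)\ge0\ \text{ for all harmonic functions }h,\qquad \sup_{Z\in\cZ}\int\rho\,\cP(|Z|^2)\dx<0 .
\end{equation}
We will use that every solution of $\Delta Z=i\theta Z$ satisfies
\begin{equation}\label{DZ}
\Delta|Z|^2=2|\nabla Z|^2+2\re(i\theta|Z|^2)=2|\nabla Z|^2 .
\end{equation}

\textit{Step 1: The case $d\ge2$.} We set
\[
\cP:=\Big(\Delta-2\partial_1+2\,\frac{d-1}d\Big)\Delta .
\]
Let $h$ be harmonic, and let $H$ be its Hessian matrix, with Frobenius norm $|H|$. Since $H$ is symmetric and trace-free, each eigenvalue $\nu$ satisfies $\nu^2\le(d-1)(|H|^2-\nu^2)$. Therefore $|He_1|^2\le\frac{d-1}d|H|^2$, which is the refined Kato inequality of \cite{SW}. From $\Delta(h^2)=2|\nabla h|^2$ and $\Delta|\nabla h|^2=2|H|^2$ we obtain
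\[
\frac14\cP(h^2)=|H|^2-2\nabla h\cdot He_1+\frac{d-1}d|\nabla h|^2\ge\Big(|H|-\sqrt{\tfrac{d-1}d}\,|\nabla h|\Big)^2\ge0 .
\]
Now let $k:=(1+i)\sqrt{\theta/2}$ and $Z(x):=\cosh\big(k(1+x_1)\big)$, so that $\Delta Z=i\theta Z$. By \eqref{DZ},
\[
\theta^{-2}\Delta|Z|^2=2\big|k^{-1}\sinh\big(k(1+x_1)\big)\big|^2\to2(1+x_1)^2\quad\text{in }C^2(\overline{B_1})\text{ as }\theta\to0 .
\]
Consequently,
\[
\theta^{-2}\cP(|Z|^2)(0)\to2\Big(2-4+2\,\frac{d-1}d\Big)=-\frac4d .
\]
We fix $\theta>0$ such that $\cP(|Z|^2)(0)<0$ and put $\cZ:=\{Z\}$. Then \eqref{PSIGN} holds for any nonzero $\rho\ge0$ supported sufficiently close to the origin.

\textit{Step 2: The case $d=1$.} We take $\cP:=-\partial_x^4$, $\theta:=1$, the set $\cZ$ from (c), and any nonzero $0\le\rho\in C_c^\infty(B_1)$. Harmonic functions are affine, so $\cP(h^2)=0$. Applying \eqref{DZ} to $Z$ and to $Z'$ gives $\cP(|Z|^2)=-4|Z''|^2=-4|Z|^2$. No element of $\cZ$ vanishes on an interval, and the Cauchy data range over a compact set. This proves \eqref{PSIGN}.

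\textit{Step 3: Perturbation.} Let $\chi_0:=\cP^*\rho\in C_c^\infty(B_1)$, where $\cP^*$ is the formal adjoint. Choose $0\le\vartheta\in C_c^\infty(B_3)$ with $\vartheta=1$ on $B_2$, and set
\[
\chi:=\chi_0+\delta\vartheta .
\]
By \eqref{PSIGN}, we can fix $\delta>0$ so small that (b) holds for some $c_0>0$.

Let $V$, $w$ and $\eta$ be as in (a), with $\delta_0\le\frac12$, and put $N:=\norm\eta_{L^2(B_2)}$. Let $g\in H_0^1(B_2)$ solve $\Delta g=V\eta$. Then $h:=\eta-g$ is harmonic in $B_2$, and $\norm g_{L^2(B_2)}\le C\delta_0N$. It follows that $\norm{w\eta^2-h^2}_{L^1(B_2)}\le C\delta_0N^2$. Since $\int\chi_0h^2\dx=\int\rho\,\cP(h^2)\dx\ge0$, we conclude that
\[
\int_{B_3}\chi\,w\,\eta^2\dx\ge\Big(\frac\delta2-C\delta_0\norm{\chi_0}_{L^\infty}\Big)N^2 .
\]
Here $C$ depends only on $d$. Thus (a) holds if $\delta_0$ is small enough.
\end{proof}

\subsection{The adjoint state}

Let $\bar y=y_c$ with a constant $c\in(a,b)$. The steady adjoint equation reads
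\begin{equation*}
\text{(ADJ)}\qquad-\Delta p+f'(\bar y)p=\zeta\quad\text{in }\Omega,\qquad p=0\quad\text{on }\partial\Omega .
\end{equation*}
We prescribe $p$ and use (ADJ) as the definition of $\zeta$.

\begin{lemma}\label{LEM:DUAL}
Let $p\in C_c^\infty(\Omega\setminus\overline\omega)$, and let $\zeta$ be given by \textnormal{(ADJ)}. Then every periodic pair $(y,u)$ satisfies
\begin{equation}\label{DUAL}
\mean{(\zeta,y-\bar y)}=-\mean{\int_\Omega p\,W(y,\bar y)\,(y-\bar y)^2\dx}.
\end{equation}
\end{lemma}

\begin{proof}
Test the equation \eqref{TAYLOR} with $p$ and average over a period. The time derivative has mean zero, and the control term vanishes because $p=0$ in $\omega$.
\end{proof}

\noindent\textbf{Comment.} The identity \eqref{DUAL} is exact and does not require $y$ to be close to $\bar y$. This allows us to treat all steady states at once in the following proposition, which is the core of the paper.

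\begin{proposition}\label{PROP:SEP}
Assume \textnormal{(B1)--(B3)}. Then there are a function $\zeta\in C_c(B)$ with $\norm\zeta=1$ and a periodic pair $(y_*,u_*)$ such that
\begin{equation}\label{SEP}
\mean{(\zeta,y_*)}>\sup_{y\in\cS}\,(\zeta,y).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: Choice of $\bar y$ and $p$.} Let $s_\pm$ be as in Lemma~\ref{LEM:BND}, and let $l$ be the affine function that agrees with $f$ at $s_-$ and $s_+$. By (B2), there is a sign $\sigma\in\{-1,1\}$ such that $\sigma(f-l)$ takes a negative value in $(s_-,s_+)$. For small $\mu>0$, so does
\[
g(s):=\sigma(f-l)(s)+\mu(s-s_-)(s_+-s).
\]
Since $g(s_\pm)=0$, the minimum of $g$ over $[s_-,s_+]$ is attained at an interior point $\bar s$, and $g'(\bar s)=0$. For $s\in[s_-,s_+]$ we therefore have
\[
0\le g(s)-g(\bar s)-g'(\bar s)(s-\bar s)=\big(\sigma W(s,\bar s)-\mu\big)(s-\bar s)^2 .
\]
By continuity of $W$, this gives
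\begin{equation}\label{TOUCH}
\sigma W(s,\bar s)\ge\mu\quad\text{for all }s\in[s_-,s_+],\qquad\text{and in particular}\quad\sigma f''(\bar s)\ge2\mu .
\end{equation}
By Lemma~\ref{LEM:BND}(b), there is $c\in(a,b)$ such that $\bar y:=y_c$ satisfies $\bar y(x_0)=\bar s$. For $r>0$ with $B_{4r}(x_0)\subset B$, we set
\[
p(x):=\sigma\,\chi\Big(\frac{x-x_0}r\Big),\qquad\zeta:=-\Delta p+f'(\bar y)p\in C_c(B),\qquad\Theta:=\frac\theta{r^2},
\]
with $\chi$ and $\theta$ from Lemma~\ref{LEM:CHI}. In Steps 2 and 3, constants do not depend on $r$.

\textit{Step 2: The steady states.} We claim that, for all sufficiently small $r$,
\begin{equation}\label{STEADY}
(\zeta,y)\le(\zeta,\bar y)\qquad\text{for all }y\in\cS .
\end{equation}
Let $y\in\cS$. For $x\in B_3$ we define
\[
\eta(x):=(y-\bar y)(x_0+rx),\qquad w(x):=\frac{W\big(y(x_0+rx),\bar y(x_0+rx)\big)}{W\big(y(x_0),\bar s\big)} .
\]
Both $y$ and $\bar y$ solve $\Delta y=f(y)$ in $B$. By Lemma~\ref{LEM:BND}(a), we thus have $\Delta\eta=V\eta$ with $|V|\le r^2\max_{|s|\le C_1}f'(s)$.

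Since $y(x_0)\in[s_-,s_+]$, the denominator of $w$ has modulus at least $\mu$ by \eqref{TOUCH}. Each argument of $W$ in the numerator differs from the corresponding one in the denominator by at most $3C_1r$. As $W$ is uniformly continuous on $[-C_1,C_1]^2$, we get $w\to1$ as $r\to0$, uniformly in $x\in B_3$ and $y\in\cS$.

Hence Lemma~\ref{LEM:CHI}(a) applies to all $y\in\cS$ once $r$ is small. Using \eqref{DUAL} and \eqref{TOUCH}, we obtain
\[
(\zeta,y-\bar y)=-r^d\,\sigma W\big(y(x_0),\bar s\big)\int_{B_3}\chi\,w\,\eta^2\dx\le0 .
\]

\textit{Step 3: A time-harmonic direction.} We claim that, for all sufficiently small $r$, there is $v\in L^\infty(\omega;\CC)$ with
\begin{equation}\label{NEG}
\int_\Omega p\,f''(\bar y)\,|Z_v|^2\dx<0 .
\end{equation}
We first find $v$ and $Z\in\cZ$ such that
\begin{equation}\label{CLOSE}
\norm{Z_v(x_0+r\,\cdot)-Z}_{L^2(B_3)}\le Cr^2 .
\end{equation}
The change of variables $x\mapsto x_0+rx$ turns $r^2L_\Theta$ into $i\theta-\Delta+V_r$ on $B_4$, where $V_r(x):=r^2f'(\bar y(x_0+rx))$ satisfies $0\le V_r\le Cr^2$.

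If $d\ge2$, fix $Z\in\cZ$ and let $g_r\in H_0^1(B_4;\CC)$ solve $(i\theta-\Delta+V_r)g_r=-V_rZ$. Testing with $\overline{g_r}$ and taking real parts gives $\norm{g_r}_{L^2(B_4)}\le Cr^2$. The function $Y(x):=(Z+g_r)\big((x-x_0)/r\big)$ solves $L_\Theta Y=0$ in $B_{4r}(x_0)$. Approximating it closely enough by means of Lemma~\ref{LEM:RUNGE}(a), we obtain \eqref{CLOSE}.

If $d=1$, take $v$ from Lemma~\ref{LEM:RUNGE}(b), and multiply it by a constant so that $Z_v(x_0+r\,\cdot)$ has Cauchy data of length one at the origin. Let $Z\in\cZ$ have the same Cauchy data. Then \eqref{CLOSE} follows from Gronwall's lemma.

As $r\to0$, we have $f''(\bar y(x_0+rx))\to f''(\bar s)$ uniformly on $B_3$. Since $\cZ$ is bounded in $L^2(B_3)$, we infer from \eqref{CLOSE}, \eqref{TOUCH} and Lemma~\ref{LEM:CHI}(b) that
\[
r^{-d}\int_\Omega p\,f''(\bar y)|Z_v|^2\dx=\sigma f''(\bar s)\int_{B_3}\chi|Z|^2\dx+o(1)\le-2\mu c_0+o(1).
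\]
This proves \eqref{NEG}.

\textit{Step 4: The periodic pair.} We now fix $r$ and $v$ such that \eqref{STEADY} and \eqref{NEG} hold. Let $(y_\varepsilon,u_\varepsilon)$ be the periodic pair from Lemma~\ref{LEM:DIFF}. As $\varepsilon\to0$, we have $W(y_\varepsilon,\bar y)\to\frac12f''(\bar y)$ uniformly, and $(y_\varepsilon-\bar y)/\varepsilon\to\re(Z_ve^{i\Theta t})$ in $L^2$ over one period. The mean of $\big(\re(Z_ve^{i\Theta t})\big)^2$ is $\frac12|Z_v|^2$. Hence \eqref{DUAL} gives
\[
\lim_{\varepsilon\to0}\varepsilon^{-2}\mean{(\zeta,y_\varepsilon-\bar y)}=-\frac14\int_\Omega p\,f''(\bar y)|Z_v|^2\dx>0 .
\]
In view of \eqref{STEADY}, the pair $(y_*,u_*):=(y_\varepsilon,u_\varepsilon)$ satisfies \eqref{SEP} for small $\varepsilon$. In particular $\zeta\ne0$, and we may normalize it.
\end{proof}

\subsection{Failure of the turnpike property}

We can now prove the main result. Recall that $\cS$ contains the steady states of all admissible controls, whether optimal or not.

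\begin{theorem}\label{THM:MAIN}
Assume \textnormal{(B1)--(B3)}. There are a function $\zeta\in C_c(B)$ and constants $\gamma,C_0>0$, depending only on $\Omega$, $\omega$, $B$, $f$, $a$ and $b$, with the following property. Let
\begin{equation}\label{TARGET}
y_d=z+K\zeta,\qquad\text{where}\quad z\in L^2(\omega_0)\quad\text{and}\quad K>C_0\Big(1+\frac\kappa\alpha+\norm z^2\Big).
\end{equation}
Then the following statements hold for every $y_0\in L^2$ and every asymptotically optimal family.
\begin{itemize}
\item[\textnormal{(a)}] The steady problem has the wrong value:
\[
\lim_{T\to\infty}\frac{V_T}T\le\Vs-\alpha\gamma K .
\]
\item[\textnormal{(b)}] The time averages stay away from the convex hull of the steady states:
\[
\liminf_{T\to\infty}\,\dist(m_T,\conv\cS)\ge\gamma .
\]
\item[\textnormal{(c)}] So do the states themselves, for a positive fraction of the time:
\[
\liminf_{T\to\infty}\frac1T\Big|\Big\{t\in(0,T):\dist\big(y_T(t),\conv\cS\big)\ge\frac\gamma2\Big\}\Big|>0 .
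\]
\end{itemize}
The set $\cT$ of all targets of the form \eqref{TARGET} is nonempty and open in $L^2(\omega_0)$.
\end{theorem}

\begin{proof}
Let $\zeta$ and $(y_*,u_*)$ be given by Proposition~\ref{PROP:SEP}. We set
\[
M:=\sup_{y\in\cS}(\zeta,y),\qquad 2\gamma:=\mean{(\zeta,y_*)}-M>0,\qquad
C_0:=\frac1\gamma\max\Big\{1,\mean{\norm{y_*}^2},\mean{\norm{u_*}^2}\Big\}.
\]
Let $\ell_z\ge0$ denote the running cost with target $z$. Since $\zeta$ is supported in $\omega_0$, we have
\begin{equation}\label{SPLIT}
\ell(y,u)=\ell_z(y,u)-\alpha K(\zeta,y)+c_K,\qquad c_K:=\frac\alpha2\big(\norm{y_d}^2-\norm z^2\big).
\end{equation}
It follows that $\Vs\ge c_K-\alpha KM$. On the other hand, \eqref{TARGET} implies
\[
\mean{\ell_z(y_*,u_*)}\le\alpha\norm z^2+\alpha\mean{\norm{y_*}^2}+\frac\kappa2\mean{\norm{u_*}^2}\le\alpha\gamma K .
\]
Inserting $(y_*,u_*)$ into \eqref{SPLIT}, we therefore get
\begin{equation}\label{UPPER}
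\Vp\le c_K-\alpha K(M+\gamma).
\end{equation}
Together with Theorem~\ref{THM:PER}, this proves (a).

For an asymptotically optimal family, \eqref{SPLIT} gives $c_K-\alpha K(\zeta,m_T)\le J_T(u_T)/T$. The right-hand side converges to $\Vp$, so \eqref{UPPER} yields
\begin{equation}\label{MEAN}
\liminf_{T\to\infty}\,(\zeta,m_T)\ge M+\gamma .
\end{equation}
Since $\norm\zeta=1$ and $(\zeta,\cdot)\le M$ on $\conv\cS$, we have $\dist(y,\conv\cS)\ge(\zeta,y)-M$ for every $y\in L^2$. This proves (b).

For (c), let $D_T(t):=\dist(y_T(t),\conv\cS)$ and $E_T:=\{t\in(0,T):D_T(t)\ge\gamma/2\}$. By \eqref{APRIORI}, we have $\int_0^TD_T^2\dt\le CT$ for large $T$. From \eqref{MEAN} and the Cauchy--Schwarz inequality we obtain
\[
\gamma-o(1)\le\frac1T\int_0^TD_T\dt\le\frac\gamma2+\Big(\frac{C\,|E_T|}T\Big)^{1/2},
\]
which proves (c). Finally, $\cT$ is a nonempty union of open balls with centers $K\zeta$.
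\end{proof}

For the problem posed in \cite{Pi21,PZ16}, with full observation, we obtain an exact criterion. The sufficiency of $\omega=\Omega$ is due to Pighin \cite{Pi21}, and we include the short argument for completeness.

\begin{corollary}\label{COR:IFF}
Let $f$ satisfy \textnormal{(B2)} and \eqref{KO}, for instance $f(s)=s^3$. Let $a=-\infty$, $b=\infty$ and $\omega_0=\Omega$, and let $\omega$ be the interior of its closure. Then $V_T/T\to\Vs$ for all targets $y_d\in L^2$ if and only if $\omega=\Omega$.
\end{corollary}

\begin{proof}
If $\omega\ne\Omega$, then $\Omega\setminus\overline\omega\ne\emptyset$, and Theorem~\ref{THM:MAIN} applies. Let $\omega=\Omega$, and let $(y,u)$ be a periodic pair. By Lemma~\ref{LEM:MON}, we have $\mean{(Ay,\partial_ty)}=0$, and thus $\mean{\norm u^2}\ge\mean{\norm{Ay}^2}$. For almost every $t$, the function $y(t)$ is the steady state of the admissible control $Ay(t)$. Hence $\mean{\ell(y,u)}\ge\mean{\ell(y,Ay)}\ge\Vs$. This shows that $\Vp=\Vs$, and Theorem~\ref{THM:PER} completes the proof.
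\end{proof}

\subsection{Generic targets}

For most targets the time averages still converge, although their limit need not be a steady state.

\begin{theorem}\label{THM:GEN}
There is a dense $G_\delta$-set $\mathcal G\subset L^2(\omega_0)$ such that the following holds for all $y_d\in\mathcal G$.
\begin{itemize}
\item[\textnormal{(a)}] There is $m_\infty\in L^2(\omega_0)$ such that $m_T\to m_\infty$ in $L^2(\omega_0)$ for every initial datum and every asymptotically optimal family.
\item[\textnormal{(b)}] All optimal states of \eqref{OCPS} coincide in $\omega_0$. If $\omega\subset\omega_0$, then \eqref{OCPS} has exactly one minimizer.
\end{itemize}
\end{theorem}

\begin{proof}
We regard the optimal values as functions of the target and set
\[
g_{\mathrm{per}}(y_d):=\Vp(y_d)-\frac\alpha2\norm{y_d}^2,\qquad g_{\mathrm{st}}(y_d):=\Vs(y_d)-\frac\alpha2\norm{y_d}^2 .
\]
Both functions are infima of continuous affine functions, and both are bounded from below by $-\frac\alpha2\norm{y_d}^2$. Thus they are concave and locally bounded, and hence continuous. By Lemma~\ref{LEM:CIT}(c) and Baire's theorem, both are G\^ateaux differentiable on a dense $G_\delta$-set $\mathcal G$. Let $y_d\in\mathcal G$.

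By \eqref{APRIORI}, the averages $m_T$ of an asymptotically optimal family are bounded in $H_0^1$ for large $T$. Every sequence $T_k\to\infty$ thus has a subsequence along which they converge in $L^2$ to some $m$. We use $u_T$ as a competitor for the target $y_d+h$ and pass to the limit by Theorem~\ref{THM:PER}. This gives
\[
g_{\mathrm{per}}(y_d+h)\le g_{\mathrm{per}}(y_d)-\alpha(h,m)\qquad\text{for all }h\in L^2(\omega_0).
\]
Hence $-\alpha m|_{\omega_0}$ is the G\^ateaux derivative of $g_{\mathrm{per}}$ at $y_d$. This determines $m|_{\omega_0}$ and proves (a).

In the same way, $-\alpha y|_{\omega_0}$ is the derivative of $g_{\mathrm{st}}$ at $y_d$ for every optimal steady state $y$. If $\omega\subset\omega_0$, then $y|_{\omega_0}$ determines the control $u=-\Delta y+f(y)$ in $\omega$. This proves (b).
\end{proof}

\begin{corollary}\label{COR:UNI}
Assume \textnormal{(B1)--(B3)} and $\omega\subset\omega_0$. For all targets in a dense $G_\delta$-subset of the nonempty open set $\cT$, the steady problem has a unique minimizer, and yet the conclusions of Theorem~\ref{THM:MAIN} hold.
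\end{corollary}

\begin{proof}
Take the set $\cT\cap\mathcal G$.
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item[\textnormal{(a)}] Adding a terminal cost $\frac{\alpha_0}2\norm{y(T)-y_f}^2$ with $\alpha_0\ge0$ and $y_f\in L^2$ does not affect the results. This term is nonnegative, and it is bounded in $T$ for each periodic control. By Theorem~\ref{THM:PER}, the minimizers of the modified problem are therefore asymptotically optimal for \eqref{OCP}.
\item[\textnormal{(b)}] Our argument does not decide the case $\omega_0\subset\overline\omega$, nor the case of unconstrained controls when \eqref{KO} fails. We also do not claim that the infimum $\Vp$ is attained.
\end{itemize}
\end{remark}

\end{document}
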